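# Singular Values and Conditioning of the Sparse Pseudoinverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sparse pseudoinverse is the generalized inverse with the smallest entrywise $\ell^1$ norm. It is a useful substitute for the Moore–Penrose pseudoinverse (MPP) when it is comparably stable. So far this has been quantified through the Frobenius norm, and for Gaussian matrices. We go beyond both restrictions. For iid matrices with a finite fourth moment and $1\le p\le2$, we find the limiting Frobenius norm of the $\ell^p$-minimal inverse, outside an explicit degenerate range. The limit depends on the law of the entries. For symmetric laws we find the whole limiting singular value distribution, which is that of the MPP plus white noise in the null space. Finally, we prove that the sparse pseudoinverse of a Gaussian matrix has an at most polylogarithmic condition number, whereas for centered exponential entries its condition number is of order $\sqrt n$.

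## 1. Introduction

Let $A\in\mathbb R^{m\times n}$ have rank $m<n$. Its generalized inverses are the solutions of $AX=I$. Among them, consider
$$\mathsf{ginv}_p(A)=\operatorname*{arg\,min}_{AX=I}\ \sum_{i,j}|X_{ji}|^p .$$
The case $p=2$ gives the MPP $A^\dagger$. The case $p=1$ gives the sparse pseudoinverse $\mathsf{spinv}(A)$, which generically has only $m$ nonzero entries per column [10].

Dokmanić and Gribonval [9] proved that the Frobenius norm of $\mathsf{ginv}_p(A)$ concentrates for Gaussian $A$, and computed its limit for $p=1,2$. Two questions remain.

First, is the sparse pseudoinverse well conditioned? A bound on the Frobenius norm allows one singular value to be $\sqrt m$ times larger than the others.

Second, what happens for other matrices? The experiments in [9] show that the Gaussian formula fails for other entry distributions, and that paper names other matrix models as an open direction.

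### 1.1 Our Contributions

- Theorem 2.2 gives the limiting entry distribution and Frobenius norm of $\mathsf{ginv}_p(A)$ for general iid entries. The limit is not universal.
- Theorem 2.3 gives the limiting singular value distribution for symmetric entries. It depends on $p$ and on the entry law only through the Frobenius norm.
- Theorem 2.4 bounds the condition number of $\mathsf{spinv}(A)$ by a power of $\log n$ for Gaussian $A$. Corollary 2.6 shows that the condition number can be of order $\sqrt n$ for skewed entries.

The last two theorems concern the joint behavior of $m$ convex programs that share one random matrix.

### 1.2 Prior Art

Sparse inverses and sparse dual frames are studied in [9, 10, 16]. The analysis in [9] uses Gordon's inequality [13] and the convex Gaussian min-max theorem [20], one column at a time. A recent matrix version of that theorem [12] allows a fixed number of columns. We know of no earlier result on the singular value distribution of $\mathsf{spinv}(A)$, or of a bound on its operator norm better than the Frobenius bound.

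Universality for a single convex program is proved in [18, 14]. Our Lemma B.1 adapts the method of Oymak and Tropp [18] to entries that need not be symmetric. A failure of Gaussian predictions for $\ell^1$ interpolation with sign matrices appears in [4].

The tree polynomials of Section 3 are a rectangular version of those of Jones and Pesenti [15]; see also [5]. The iteration that we run on them follows Bolthausen [6]. Lemma B.4 builds on the theory of graph matrices [1]. Related Gaussian equivalence and freeness results are in [19, 8].

In Section 4 we bound the operator norm of a covariance matrix by approximating it very accurately in Frobenius norm. El Alaoui and Gaitonde [11] used this strategy for the Sherrington–Kirkpatrick model. Here the approximation comes from an exact joint density for two linear programs.

## 2. Singular Values of Generalized Inverses

The entries of $A$ are iid copies of $\xi$, with $\mathbb E\xi=0$, $\mathbb E\xi^2=1$ and $\mathbb E\xi^4<\infty$. We let $m/n\to\delta\in(0,1)$, fix $1\le p\le2$, and let $X$ be any element of $\mathsf{ginv}_p(A)$.

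We write $\|\cdot\|$ for the Euclidean and operator norms, $W_2$ for the quadratic Wasserstein distance, and "whp" for "with probability tending to one". Positive constants $c,C$ do not depend on $n$. By [3], the extreme singular values of $A/\sqrt n$ converge to $1\pm\sqrt\delta$.

Let $G$ be standard normal and independent of $\xi$. Our limits are described by a scalar program:
$$\text{minimize }\ \mathbb E|Y|^p\quad\text{over }Y\in L^2(\xi,G)\quad\text{subject to}\quad \mathbb E\,\xi Y=1,\quad \mathbb E\,GY\ge\sqrt\delta\,\|Y\|_{L^2}. \tag{2.1}$$
Put $q=\mathbb P(|\xi|=\operatorname{ess\,sup}|\xi|)$. We assume throughout that
$$p>1\quad\text{or}\quad q<2\delta. \tag{2.2}$$
This always holds if $\xi$ is unbounded or has no atoms.

**Lemma 2.1.** *Program (2.1) has a unique solution $Y_*$. Let $\alpha^2=\mathbb EY_*^2$ and $\sigma=\alpha/\sqrt\delta$. There are $\theta,\tau>0$ such that*
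$$Y_*=\eta(\theta\xi+\sigma G),\qquad \mathbb E\,\eta'(\theta\xi+\sigma G)=\delta,\qquad \mathbb E\,GY_*=\sqrt\delta\,\alpha,$$
*where $\eta(z)=\arg\min_y\{\tau|y|^p+(y-z)^2/2\}$.*

The proof is in Appendix B.

**Theorem 2.2.** *The empirical law of the $mn$ pairs $(A_{ij},\,nX_{ji})$ converges in $W_2$, in probability, to the law of $(\xi,Y_*)$. In particular,*
$$\tfrac nm\|X\|_F^2\to\alpha^2 .$$

**Theorem 2.3.** *Suppose that $\xi$ is symmetric, and define $\beta\ge0$ by $\alpha^2=\frac1{1-\delta}+(1-\delta)\beta^2$. The empirical singular value distribution of $\sqrt n\,X$ converges in $W_2$, in probability, to the same limit as that of*
$$\sqrt n\,\Big(\tilde A^\dagger+\frac\beta n\,\tilde PW\Big).$$
*Here $\tilde A\in\mathbb R^{m\times n}$ and $W\in\mathbb R^{n\times m}$ are independent standard Gaussian matrices, and $\tilde P$ is the orthogonal projection onto $\ker\tilde A$.*

The Gram matrix of this model is the sum of an inverse Wishart matrix and an independent Wishart matrix. The limiting eigenvalue law of $nX^\top X$ therefore has $R$-transform
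$$\frac{1-\delta-\sqrt{(1-\delta)^2-4\delta z}}{2\delta z}+\frac{(1-\delta)\beta^2}{1-\delta\beta^2z}.$$

**Theorem 2.4.** *If $A$ is Gaussian, then whp*
$$\|\mathsf{spinv}(A)\|\le(\log n)^C/\sqrt n .$$
*Since every right inverse has smallest singular value at least $1/\|A\|$, the condition number of $\mathsf{spinv}(A)$ is $O((\log n)^C)$ whp.*

The next two corollaries show how the entry law matters.

**Corollary 2.5** (Gaussian and sign matrices). *Let $p=1$. For Gaussian $\xi$,*
$$\alpha^2=\frac{D}{\delta(\delta-D)},\qquad D=\mathbb E(|G|-t)_+^2,\qquad \mathbb P(|G|>t)=\delta,$$
*as in [9]. At $\delta=\frac12$ this is about $2.97$. For uniform signs, (2.2) holds exactly when $\delta>\frac12$, and $\alpha^2\to\pi$ as $\delta\downarrow\frac12$.*

**Corollary 2.6** (skewed entries). *If $\mathbb EY_*\ne0$, then whp the condition number of $X$ lies between $c\sqrt n$ and $C\sqrt n$. This happens for $p=1$ and every $\delta$ when $\xi+1$ is standard exponential.*

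*Proof of Corollaries 2.5–2.6.* For $p=1$, $\eta$ is soft thresholding at $\tau$. In the Gaussian case put $s^2=\theta^2+\sigma^2$. Lemma 2.1 gives $\tau=st$, $\delta\sigma^2=s^2D$ and $\theta\delta=1$, and the formula follows.

For signs, put $a=(\theta-\tau)/\sigma$, $b=(\theta+\tau)/\sigma$ and $\psi(t)=\mathbb E(G+t)_+$. Then $\xi Y_*/\sigma$ is distributed as $(G+a)_+-(-G-b)_+$, so
$$\mathbb P(G<a)+\mathbb P(G>b)=\delta,\qquad a\psi(a)=b\psi(-b),\qquad \sigma(\psi(a)-\psi(-b))=1 .$$
Hence $a>0$. As $\delta\downarrow\frac12$, we get $a\to0$, $b\to\infty$ and $\sigma^2\to2\pi$.

For Corollary 2.6, Theorem 2.2 gives $\mathbf 1^\top X\mathbf 1/\sqrt{mn}\to\sqrt\delta\,\mathbb EY_*$ and $\|X\|_F=O(1)$. So $\|X\|$ is of order one. The smallest singular value lies between $1/\|A\|$ and $\|X\|_F/\sqrt m$, both of order $n^{-1/2}$.

For $p=1$, the odd function $t\mapsto\mathbb E\eta(\theta t+\sigma G)$ is strictly convex on $(0,\infty)$. It therefore equals $t\chi(|t|)$ with $\chi$ strictly increasing. Let $f(t)=e^{-t-1}1_{t>-1}$. Since $\mathbb E\xi=0$,
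$$\mathbb EY_*=\int_0^\infty t\,\big(f(t)-f(-t)\big)\big(\chi(t)-\chi(1)\big)\,dt .$$
Both brackets have the sign of $t-1$, so the integral is positive. ∎

### 2.1 Some remarks on the corollaries

Column $i$ of $X$ is orthogonal to every row of $A$ except row $i$. The other rows act on it like Gaussian noise, represented by $G$. Row $i$ acts entry by entry, which is why $\xi$ survives in (2.1). If $\xi$ is skewed, the nonlinearity $\eta$ can give the entries of $X$ a nonzero mean. A positive fraction of the squared Frobenius norm then sits in one singular value.

### 2.2 A note on what is not proved

We do not remove the logarithms in Theorem 2.4, and we prove it only for Gaussian matrices. We do not treat $p=1$ with $q\ge2\delta$; for $q>2\delta$, program (2.1) itself has infinitely many solutions. Unlike the bounds in [9], Theorems 2.2 and 2.3 come without rates.

## 3. Proof of the Limit Theorems 2.2 and 2.3

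For vectors of any length, put $|x|=\|x\|/\sqrt n$ and $\langle x,y\rangle_n=x^\top y/n$. Let $a_i$ be row $i$ of $A$, and let $A_{(i)}$ be $A/\sqrt n$ with this row removed. The rescaled column $x^i=nXe_i$ minimizes $\|x\|_p$ subject to
$$\langle a_i,x\rangle_n=1,\qquad A_{(i)}x=0 .$$
We approximate $x^i$ by polynomials indexed by trees.

Given $\gamma>0$, choose an orthonormal basis $h_0=1,h_1,h_2,\dots$ of $L^2(\xi)$ that consists of bounded functions and satisfies $\|h_1(\xi)-\xi\|_{L^2}\le\gamma$. If $\xi$ is symmetric, take each $h_k$ even or odd, with $h_1$ odd. Let $H=(h_1(A_{aj})/\sqrt n)$, and let $H_{(i)}$ be $H$ without row $i$. By [3], $\|H-A/\sqrt n\|\le3\gamma$ whp.

A *tree* $T=(k;S_1,\dots,S_d)$ consists of an index $k\ge0$ and a finite, possibly empty, multiset of trees. As a graph, it has a root *column vertex* with index $k$, joined to $d$ *row vertices*. The $t$-th row vertex is joined to the root of $S_t$. If $T$ has $N$ row vertices in total, define
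$$u^i_T(j)=(mn)^{-N/2}\sum_\varphi\ \prod_{\text{edges }(r,c)}h_1(A_{\varphi(r)\varphi(c)})\prod_{\text{column vertices }c}h_{k(c)}(A_{i\varphi(c)}).$$
The sum is over injective labelings of the row vertices by $[m]\setminus\{i\}$ and of the column vertices by $[n]$, with the root labeled $j$.

Write $T^+=(0;T)$ and $\bullet=(1;\emptyset)$. Call $T$ *odd* if, at each column vertex, the parity of $h_k$ plus the number of children is odd.

The limiting objects are as follows. Let $Z_S\sim\mathcal N(0,|\mathrm{Aut}\,S|)$, one for each tree $S$, be independent of each other and of $\xi$. Put
$$U_T=h_k(\xi):\!Z_{S_1}\cdots Z_{S_d}\!:,$$
where the colons denote the Wick product. The $U_T$ form an orthogonal basis of $L^2(\xi,(Z_S))$, with $\mathbb EU_T^2=|\mathrm{Aut}\,T|$. Hence $\mathcal IU_T=U_{T^+}=Z_T$ defines an isometry onto the Gaussian space spanned by the $Z_S$.

**Lemma 3.1.** *For every $\epsilon>0$ there are a basis as above, with $\gamma\le\epsilon$, and a finite sum $\hat Y=\sum c_TU_T$ with the following properties.*

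1. *The laws of $(\xi,\hat Y)$ and $(\xi,Y_*)$ are within $\epsilon$ in $W_2$.*
2. *For each $i$, the vector $\hat x^i=\sum c_Tu_T^i$ satisfies $|x^i-\hat x^i|\le\epsilon$ whp.*
3. *If $\xi$ is symmetric, only odd trees occur.*

We prove this in Section 3.1, and first deduce the theorems.

*Proof of Theorem 2.2.* Comparison with $A^\dagger$ gives $\|x^i\|_1/n\le|nA^\dagger e_i|\le C$. By (B.1) applied to $A$, whp $\max_i|x^i|\le C$. Also $\mathbb E|\hat x^i|^4$ is bounded, by Lemma B.3(a). By exchangeability of the rows, the fraction of indices $i$ with $|x^i-\hat x^i|>\epsilon$ tends to zero in probability. Hence whp
$$\frac1m\sum_i|x^i-\hat x^i|^2\le2\epsilon^2. \tag{3.1}$$
Apply Lemma B.3(a) to the vectors $\hat x^i$ and let $\epsilon\to0$. ∎

*Proof of Theorem 2.3.* Let $\mathbf U_T$ be the $n\times m$ matrix with columns $u_T^i/\sqrt n$, so that $\mathbf U_\bullet=H^\top$. Write $M\approx M'$ if $\|M-M'\|_F^2/m\to0$ in probability.

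We have $H^\top H=H_{(i)}^\top H_{(i)}+u^i_\bullet u^{i\top}_\bullet/n$. Lemma B.3 therefore gives
$$H^\top H\,\mathbf U_T\approx\sqrt\delta\,\mathbf U_{T^+}+\delta\,\mathbf U_T+1_{T=S^+}(\mathbf U_T+\sqrt\delta\,\mathbf U_S)+1_{T=\bullet}\mathbf U_\bullet .$$
Call a tree *irreducible* if it is not of the form $S^+$. Solving this relation for $\mathbf U_{T^+}$ and using induction, we obtain
$$\sum_Tc_T\mathbf U_T\approx\hat X:=\sum_Bp_B(H^\top H)\,\mathbf U_B,$$
where $B$ runs over finitely many irreducible odd trees and the $p_B$ are polynomials. By (3.1), whp both $\|\hat X-\sqrt nX\|_F$ and $\|H\hat X-I\|_F$ are at most $C\epsilon\sqrt m$.

Replace each $\mathbf U_B$ by $\sqrt{|\mathrm{Aut}\,B|/n}\,W_B$, with independent standard Gaussian matrices $W_B$. This turns $(H,\hat X)$ into a pair $(\tilde H,\tilde X)$. By Lemma B.4, all limiting normalized traces are unchanged. Thus $\hat X$ and $\tilde X$ have the same compactly supported limiting singular value law, and whp $\|\tilde H\tilde X-I\|_F\le C\epsilon\sqrt m$.

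Let $\tilde P$ project onto $\ker\tilde H$. Then
$$(I-\tilde P)\tilde X=\tilde H^\dagger\tilde H\tilde X,\qquad \tilde P\tilde X=\tilde P\sum_{B\ne\bullet}p_B(0)\sqrt{|\mathrm{Aut}\,B|/n}\;W_B .$$
The first matrix is within $C\epsilon\sqrt m$ of $\tilde H^\dagger$ in Frobenius norm. The second equals $\hat\beta\tilde PW/\sqrt n$ for a number $\hat\beta\ge0$ and a standard Gaussian matrix $W$ independent of $\tilde H$.

Comparing Frobenius norms with Theorem 2.2 gives $\frac1{1-\delta}+(1-\delta)\hat\beta^2=\alpha^2+O(\epsilon)$. The $W_2$ distance between two empirical singular value distributions is at most $m^{-1/2}$ times the Frobenius distance of the matrices. Letting $\epsilon\to0$ completes the proof. ∎

### 3.1 Proof of the Main Vector Result, Lemma 3.1

We first find an approximate null vector in the limiting space. Put
$$Y^0=\alpha\xi,\qquad G^t=-\mathcal IY^{t-1}/\alpha,\qquad Y^t=\eta(\theta\xi+\sigma G^t)\quad(t\ge1).$$
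By induction, each $G^t$ is standard normal and independent of $\xi$, so $(\xi,Y^t)$ has the law of $(\xi,Y_*)$. The projection of $Y^t$ onto the Gaussian space is $\sqrt\delta\,\alpha G^t$. Therefore
$$(\mathcal I^*+\sqrt\delta)Y^t=\sqrt\delta\,(Y^t-Y^{t-1}). \tag{3.2}$$

The correlations $\rho_t=\mathbb EY^{t-1}Y^t/\alpha^2=\mathbb EG^tG^{t+1}$ satisfy $\rho_1=1/\alpha>0$ and $\rho_{t+1}=\Psi(\rho_t)$. By the Hermite expansion in $G$, the function $\Psi$ is a power series with nonnegative coefficients and $\Psi(1)=1$. We have $\Psi(0)>0$ because $\mathbb E\xi Y_*\ne0$. Since $0\le\eta'\le1$,
$$\Psi'(1)=\sigma^2\,\mathbb E\eta'^2/\alpha^2\le\sigma^2\delta/\alpha^2=1 .$$
Convexity and analyticity give $\Psi(\rho)>\rho$ on $[0,1)$. So $\rho_t\to1$, and (3.2) tends to zero in $L^2$.

Choose $t$ so that (3.2) has norm at most $\gamma$, and let $\hat Y$ be a finite sum within $\gamma$ of $Y^t$. Suppose $\xi$ is symmetric. An odd function of $\xi$ and of the variables $Z_S$ with $S$ odd expands in odd trees. Since $\eta$ is odd, induction shows that only odd trees are needed.

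Call $x$ *$\gamma$-optimal* if
$$|\langle a_i,x\rangle_n-1|\le\gamma,\qquad |A_{(i)}x|\le\gamma,\qquad \tfrac1n\|x\|_p^p\le\mathbb E|Y_*|^p+\gamma .$$
Lemma B.3 gives $|H_{(i)}\hat x^i|\to\|(\mathcal I^*+\sqrt\delta)\hat Y\|_{L^2}\le C\gamma$. It also gives the empirical law of $(a_i,\hat x^i)$. So $\hat x^i$ is $C\gamma$-optimal whp.

Correcting $\hat x^i$ with $A^\dagger$ produces an exactly feasible vector within $C\gamma$ of it. Because $p\le2$, this changes $\|\hat x^i\|_p^p/n$ by at most $C\gamma$. Hence the minimizer $x^i$ is also $C\gamma$-optimal. For small $\gamma$, Lemma B.2 gives $|x^i-\hat x^i|\le\epsilon$ whp. ∎

## 4. Proof of the Condition Number Bound, Theorem 2.4

In this section and Appendix C, $A$ is Gaussian and $\delta$ stands for $m/n$. *Negligible* means smaller than every power of $1/n$, and $\tilde O$ hides powers of $\log n$.

For $b\sim\mathcal N(0,I_m)$ independent of $A$, consider the dual linear programs
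$$\min\{\|x\|_1:Ax=b\}=\max\{b^\top u:\|A^\top u\|_\infty\le1\}.$$
Let $x,u$ be their solutions. Put $v=A^\top u$ and $\omega(A,b)=(x,v)$. Almost surely the solutions are unique, the support $S$ of $x$ has size $m$, $v_S=\operatorname{sign}x_S$, and $|v_j|<1$ off $S$.

Define $\tau$ by $\mathbb P(|G|>\tau)=\delta$, and put
$$\eta=\operatorname{sign}(G)(|G|-\tau)_+,\qquad \zeta=G-\eta,\qquad D=\mathbb E\eta^2,\qquad \kappa=\mathbb E\eta\zeta=\delta-D>0 .$$
Call $\omega$ *good* if $\|x\|_\infty\le n^{-1/2}\log n$ and the Gram matrix of $(x,v/\sqrt n)$ is within a small constant of that of $(\eta/\sqrt\kappa,\zeta/\tau)$. By Lemma C.2, $\omega$ is good outside a negligible event. Let $P$ project onto $\ker A$, and define
$$\Sigma_A=\mathbb E_b\big[xx^\top1_{\omega\text{ good}}\big].$$

**Lemma 4.1.** $\mathbb E\|P\Sigma_AP\|=\tilde O(1/n)$.

*Proof of Theorem 2.4.* For a unit vector $\vartheta$, let $N(\vartheta)=Px(A,\sqrt m\,\vartheta)$. Write $b=\varrho\vartheta$ in polar form. Then
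$$P\Sigma_AP=\mathbb E_\vartheta\big[w(\vartheta)NN^\top\big],\qquad w(\vartheta)=\mathbb E_\varrho\Big[\tfrac{\varrho^2}m1_{\omega(A,\varrho\vartheta)\text{ good}}\Big]\le1 .$$
The event $w<\frac12$ is negligible. If $w\ge\frac12$, some $\varrho\ge\sqrt m/2$ gives a good pair, so $\|N\|\le C$. Thus $\phi=c\,NN^\top1_{w\ge1/2}$ is even in $\vartheta$, has $\|\phi\|_F\le1$, and satisfies $\mathbb E_\vartheta\phi\preceq CP\Sigma_AP$.

Let $\mathcal O$ be an independent Haar orthogonal matrix with columns $\vartheta_1,\dots,\vartheta_m$. The matrix $\mathcal O^\top A$ is Gaussian, and its sparse pseudoinverse $X$ has columns $x(A,\vartheta_i)$. Outside a negligible event,
$$\|PX\|^2=\frac1{cm}\Big\|\sum_i\phi(\vartheta_i)\Big\| .$$
By Lemmata C.4 and 4.1, the right side has expectation $\tilde O(1/n)$. Since $(I-P)X$ is the MPP, Markov's inequality finishes the proof. ∎

### 4.1 Proof of the Covariance Bound, Lemma 4.1

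We compare $\ell^1$ minimization in the standard basis with $\ell^1$ minimization in a random basis. Let $\hat\Sigma_A=\mathbb E_O[O\Sigma_{AO}O^\top]$, with $O$ Haar on $O(n)$. This matrix commutes with all orthogonal transformations of $\ker A$ and has bounded trace. Hence $\|P\hat\Sigma_AP\|\le C/n$.

For a fixed orthogonal $O$, put $\omega=(x,v)=\omega(A,b)$ and $\omega'=(x',v')=\omega(AO,b')$, with $b'$ an independent copy of $b$. Define
$$J(O)=\mathbb E\big[(x^\top Ox')^2\,;\ \omega,\omega'\text{ good}\big].$$
If $O$ is a signed permutation, then $J(O)=\mathbb E\operatorname{tr}\Sigma_A^2$. By rotation invariance of $A$, the Haar average of $J$ equals both $\mathbb E\operatorname{tr}\Sigma_A\hat\Sigma_A$ and $\mathbb E\operatorname{tr}\hat\Sigma_A^2$. Consequently
$$\mathbb E\|\Sigma_A-\hat\Sigma_A\|_F^2=\mathbb E_{\rm perm}J(O)-\mathbb E_{\rm Haar}J(O), \tag{4.1}$$
where the first average is over uniform signed permutations. It suffices to show that (4.1) is $\tilde O(n^{-2})$.

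From now on divide $v$ and $v'$ by $\sqrt n$. For good $\omega,\omega'$, choose orthonormal bases $f_1,f_2$ of $\operatorname{span}(x,v)$ and $f_1',f_2'$ of $\operatorname{span}(x',v')$. All these vectors have entries $\tilde O(n^{-1/2})$. Let $Q$ be the $2\times2$ matrix with entries $Q_{rs}=f_r^\top Of_s'$.

By Lemma C.2, the event $\|Q\|_F>n^{-1/20}$ makes a negligible contribution to $J(O)$, uniformly in $O$. On its complement, Lemma C.1 writes the joint density of $(\omega,\omega')$ as
$$\rho(\omega,\omega')\,K(Q)\,\mathcal A(O),\qquad \mathcal A=\Lambda\Delta_1\Delta_2 .$$
Here $\rho$ does not depend on $O$, and $K$ is the product of the two large powers in (C.1), divided by its value at $Q=0$. By Lemma C.3,
$$\log K=\tfrac n2\Phi(Q)+O(n\|Q\|_F^4+\|Q\|_F^2),\qquad \Phi(Q)\le(1-c)\|Q\|_F^2, \tag{4.2}$$
for a quadratic form $\Phi$ with bounded coefficients.

Let $F$ be either $1$ or $n(x^\top Ox')^2$. Both are polynomials in $\sqrt nQ$. We claim that for fixed good $\omega,\omega'$, and for both laws of $O$,
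$$\mathbb E_O\big[K\mathcal AF\,;\ \|Q\|_F\le n^{-1/20}\big]=\mathcal A_0\big(\Theta_F+\tilde O(1/n)\big),\qquad \Theta_F=\mathbb E\big[e^{\Phi(\Gamma)/2}F(\Gamma)\big]. \tag{4.3}$$
Here $\Gamma$ is a standard Gaussian $2\times2$ matrix, and $\mathcal A_0$ does not depend on the law of $O$.

The claim implies the lemma. Taking $F=1$ shows that the integral of $\rho\mathcal A_0$ over good pairs is bounded, since $\Theta_1\ge c$. Taking the other $F$ and subtracting shows that $n$ times (4.1) is $\tilde O(1/n)$.

### 4.2 Combining the ingredients: proof of (4.3)

**Step 1: expansion of $\mathcal A$.** Let $\Pi,\Pi'$ be the coordinate projections onto the supports of $x,x'$. The product $\Delta_1\Delta_2$ is a polynomial in two kinds of statistics of $O$. With $a,b\in\{x,v\}$ and $a',b'\in\{x',v'\}$, these are:

- the *odd* statistics $a^\top Oa'$, $a^\top\Pi Oa'$ and $a^\top O\Pi'a'$;
- the *even* statistics $a'^\top O^\top\Pi Ob'$ and $a^\top O\Pi'O^\top b$.

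We also count $\frac1m\operatorname{tr}(\Pi O\Pi'O^\top)$, which controls $\Lambda$, as an even statistic. Under both laws $\mathbb E\,O^\top\Pi O=\mathbb E\,O\Pi'O^\top=\delta I$, so the even statistics have the same means. Let $\mathcal E$ be the vector of their deviations from these means.

By Appendix A(d), the odd statistics and $\mathcal E$ are $\tilde O(n^{-1/2})$ outside a negligible event. The polynomial $\Delta_1\Delta_2$ is invariant under $O\mapsto-O$, so it has no terms linear in the odd statistics. Outside that event, Lemma C.1 therefore gives
$$\mathcal A=\mathcal A_0\big(1+\ell(\mathcal E)+\tilde O(1/n)\big),$$
with $\ell$ linear and bounded. We have $\mathcal A_0\ge c$ because $\Delta_r\ge\det(\mathbf v^\top\Pi_r\mathbf v)$. Moreover $\mathcal AF\le Cn^3$ always.

**Step 2: integrability.** For small $c'>0$, under both laws,
$$\mathbb E\big[e^{(1-c')n\|Q\|_F^2/2}\,;\ \|Q\|_F\le n^{-1/20}\big]\le C. \tag{4.4}$$
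For Haar $O$ this follows from the density of $Q$, which is proportional to $\det(I-Q^\top Q)^{(n-5)/2}$.

For a signed permutation with signs $\varepsilon_j$ and permutation $R$, write
$$\sqrt nQ=\sum_j\varepsilon_j\beta_j,\qquad \beta_j=\sqrt n\,\big(f_r(j)f'_s(R(j))\big)_{r,s}\in\mathbb R^4,\qquad V_R=\sum_j\beta_j\beta_j^\top .$$
Then $\|\beta_j\|=\tilde O(n^{-1/2})$ and $\mathbb EV_R=I$. Given $R$, the sum is subgaussian with covariance proxy $V_R$. This proves (4.4) on the event $\|V_R-I\|\le c'/2$. By Appendix A(d), the complement has probability at most $\exp(-n/(\log n)^C)$, while the integrand is at most $\exp(n^{9/10})$.

By (4.2), (4.4) and Hölder's inequality, we may discard negligible events. Up to an error $\tilde O(1/n)$, the left side of (4.3) is therefore
$$\mathcal A_0\,\mathbb E\big[\psi(\sqrt nQ)(1+\ell(\mathcal E))\big],\qquad \psi=e^{\Phi/2}F\chi,$$
where $\chi$ is a smooth cutoff at radius $(\log n)^C$.

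**Step 3: the Haar law.** On the support of $\chi$, the density of $\sqrt nQ$ is the standard Gaussian density times $1+\tilde O(1/n)$. So $\mathbb E\psi=\Theta_F+\tilde O(1/n)$.

Given $Q$, the law of $O$ is invariant under left multiplication by orthogonal maps that fix $f_1,f_2$. Averaging $\Pi$ over these maps gives $\delta I$, plus a bounded operator on $\operatorname{span}(f_1,f_2)$, plus an error of norm $O(1/n)$. The same holds for $\Pi'$ and right multiplication. Hence $\mathbb E[\mathcal E\mid Q]=O(\|Q\|_F^2+1/n)$, and (4.3) follows.

**Step 4: signed permutations.** Here $\mathcal E$ depends only on $R$. Outside a negligible event, $\|V_R-I\|=\tilde O(n^{-1/2})$. Fix such an $R$, and replace the signs by standard normal variables one at a time.

The first three moments agree, and the fourth derivatives of $\psi$ are at most $Ce^{(1-c)\|z\|^2/2}$. Every intermediate sum is subgaussian with proxy $V_R$. The total error is thus $O(\sum_j\|\beta_j\|^4)=\tilde O(1/n)$.

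The resulting Gaussian expectation equals $\Theta_F+\ell'(V_R-I)+\tilde O(1/n)$, with $\ell'$ linear and bounded. Multiply by $1+\ell(\mathcal E)$ and average over $R$. Both linear terms have mean zero, and their product is $\tilde O(1/n)$. This proves (4.3). ∎

## 5. Conclusion

For symmetric iid entries, $\ell^p$ minimization changes the limiting spectrum of the MPP in the same way as adding white noise in the null space. The entry law sets the noise level through a scalar convex program. For Gaussian entries the sparse pseudoinverse is well conditioned up to logarithms, while skewness can destroy this property without changing the order of the Frobenius norm. We expect that, in the Gaussian case, the largest singular value converges to the upper edge of the law in Theorem 2.3. That remains open.

## Appendix A. Results about Gaussian processes and concentration

**(a) Gordon's inequality** [13, 20]. Let $W,g,g'$ be standard Gaussian, let $\psi$ be continuous, and let $x,u$ range over compact sets. Put
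$$M_1=\min_x\max_u\{u^\top Wx+\psi(x,u)\},\qquad M_2=\min_x\max_u\{\|x\|\,g'^\top u-\|u\|\,g^\top x+\psi(x,u)\}.$$
Then $\mathbb P(M_1<t)\le2\mathbb P(M_2\le t)$ and $\mathbb EM_1\ge\mathbb EM_2-\max\|x\|\max\|u\|$.

**(b) One-sided bounded differences** [7, Theorem 6.7]. Let $F$ be a function of independent variables, and let $F_e$ be its supremum over the $e$-th variable. If $\sum_e(F_e-F)^2\le s$, then $\mathbb P(F<\mathbb EF-t)\le e^{-t^2/2s}$.

**(c) Matrix sums** [21, 22]. For symmetric $n\times n$ matrices $T_\nu$ and independent standard normal $g_\nu$,
$$\mathbb E\Big\|\sum g_\nu T_\nu\Big\|\le\sqrt{2\log 2n}\,\Big\|\sum T_\nu^2\Big\|^{1/2}.$$
If $0\preceq\phi_k\preceq I$ is an adapted sequence with conditional means $C_k$, then $\mathbb E\operatorname{tr}\exp(\sum\phi_k-(e-1)\sum C_k)\le n$. In particular,
$$\mathbb E\Big\|\sum\phi_k\Big\|\le(e-1)\,\mathbb E\Big\|\sum C_k\Big\|+\log n .$$

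**(d) Permutations and rotations** [17]. If $|b_{jk}|\le s$, then $\sum_jb_{jR(j)}$ deviates from its mean by $t$ with probability at most $2e^{-ct^2/(ns^2)}$, for a uniform permutation $R$. The same holds for $\sum_j\varepsilon_jb_{jR(j)}$ with independent signs. For a function on a component of $O(n)$ that is 1-Lipschitz in the Frobenius norm, the corresponding bound is $Ce^{-cnt^2}$.

## Appendix B. Lemmata for Sections 2 and 3

*Proof of Lemma 2.1.* The variable $\xi+LG$ is strictly feasible for large $L$. Split $G$ into a bounded part and a part of $L^2$ norm at most $\sqrt\delta/2$. This shows that every feasible $Y$ satisfies $\|Y\|_{L^2}\le C\|Y\|_{L^1}$, so a minimizer $Y_*$ exists by weak compactness. For some multipliers $\theta_0$ and $\sigma_0\ge0$, it minimizes
$$\mathbb E|Y|^p-\theta_0\mathbb E\xi Y+\sigma_0\big(\sqrt\delta\|Y\|_{L^2}-\mathbb EGY\big).$$

Suppose $\sigma_0=0$. If $p>1$, then $Y_*$ is a function of $\xi$, so $\mathbb EGY_*=0$. If $p=1$, then $|\theta_0\xi|\le1$, the variable $Y_*$ vanishes unless $|\theta_0\xi|=1$, and it has the sign of $\theta_0\xi$. Cauchy–Schwarz then gives $\mathbb EGY_*\le\sqrt{q/2}\,\|Y_*\|_{L^2}$. Both cases contradict feasibility, by (2.2).

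Thus $\sigma_0>0$, and every minimizer saturates the inequality constraint. Applying this to the midpoint of two minimizers shows that they are proportional, hence equal.

The pointwise optimality condition, divided by $\sigma_0\sqrt\delta/\alpha$, reads $Y_*=\eta(\theta\xi+\sigma G)$. Gaussian integration by parts gives $\sigma\mathbb E\eta'=\sqrt\delta\alpha$. Finally, $\theta>0$ because $\eta$ is nondecreasing and $\mathbb E\xi Y_*=1$. ∎

**Lemma B.1.** *Let $\sqrt nB$ be an $m'\times n$ matrix of iid copies of $\xi$, with $m'/n\to\delta$. For deterministic sets $T\subset\{|x|\le R\}$ and any $\epsilon>0$, whp*
$$\inf_T|Bx|\ge\mathcal W(T)-\epsilon,\qquad \mathcal W(T)=\mathbb E\inf_{T}\big(\sqrt\delta|x|-\langle g,x\rangle_n\big),\quad g\sim\mathcal N(0,I_n).$$
*In particular, whp*
$$|x|\le C\big(\|x\|_1/n+|Bx|\big)\quad\text{for all }x. \tag{B.1}$$

*Proof.* It suffices to prove the bound with error $C\epsilon$. Truncating and standardizing the entries changes $B$ by at most $\epsilon$ in norm, by [3]. So assume $|\xi|\le M$. We choose a large $L$, and then a larger $K$.

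Write $x\in T$ as $x'+x''$, where $x''$ keeps the entries exceeding $K$ in absolute value. Its support $J$ has size at most $R^2n/K^2$. Replace $x''$ by a point $z$ of an $\epsilon$-net in $\mathbb R^J$. The number of pairs $(J,z)$ is $e^{n\,o_K(1)}$. For each pair put
$$F=\min_{x'}\max_{u\in\mathcal U}\langle u,B(x'+z)\rangle_n,\qquad \mathcal U=\{|u|\le1,\ \|u\|_\infty\le L\},$$
where $x'$ ranges over the closure of the set of vectors assigned to $(J,z)$. Whp, $\inf_T|Bx|\ge\min_{J,z}F-C\epsilon$.

Changing entry $(a,j)$ of $\sqrt nB$ increases $F$ by at most $2MLn^{-3/2}|y_j|$, where $y=x'+z$ at a minimizer. Appendix A(b) gives $\mathbb P(F<\mathbb EF-\epsilon)\le e^{-cn}$, with $c$ independent of $K$. A union bound therefore applies for large $K$. It remains to show that $\mathbb EF\ge\mathcal W(T)-C\epsilon$.

First replace the columns outside $J$ by Gaussian ones. To justify this, pass to $\epsilon$-nets of size $e^{O(n)}$ for $x'$ and $u$. Smooth the minimum and maximum by log-sum-exp at inverse temperature $\lambda=n^{9/8}$, at a cost $o(1)$. The coefficient of each replaced entry is at most $LKn^{-3/2}$, so the third derivatives are $O(\lambda^2n^{-9/2})$. Replacing $O(n^2)$ entries one at a time costs $O(n^{-1/4})$.

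Now apply Gordon's inequality conditionally on the columns in $J$:
$$\mathbb EF\ge\mathbb E\min_{x'}\max_{u\in\mathcal U}\big\{\langle u,r\rangle_n-|u|\langle g,x'\rangle_n\big\}-C\epsilon,\qquad r=Bz+|x'|g' .$$
The entries of $r$ are iid with variance $|x'+z|^2$, and their kurtosis is bounded in terms of $M$. Thus $|r|=\sqrt\delta|x'+z|+o(1)$, uniformly in $x'$.

If $|x'+z|<\epsilon$, take $u=0$. Otherwise take $u$ to be $r/|r|$ clipped at $L$. The expected clipping error is $O(1/L)$, uniformly in $x'$ and $K$. Finally, $\mathbb E\sup|\langle g,x''\rangle_n|\le R^2/K$. This gives the required bound on $\mathbb EF$.

For (B.1), take $T=\{|x|=1,\ \|x\|_1\le cn\}$. Splitting $g$ into its bounded and large entries shows that $\mathcal W(T)\ge\sqrt\delta/2$ for small $c$. ∎

**Lemma B.2.** *For every $\epsilon>0$ there is $\gamma>0$ such that whp any two $\gamma$-optimal vectors are within $\epsilon$ in the norm $|\cdot|$.*

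*Proof.* By (B.1), whp all $\gamma$-optimal vectors satisfy $|x|\le R$. Condition on $a_i$. Let $T$ consist of the vectors with $|x|\le R$ and $\big||x|-\alpha\big|\ge\epsilon$ that satisfy the first and third conditions of $\gamma$-optimality.

Put $z=\theta a_i+\sigma g$ and $\tilde x=\eta(z)$. Then $z-\tilde x$ is a subgradient of $\tau\|\cdot\|_p^p$ at $\tilde x$. By the law of large numbers, for $x\in T$,
$$\langle z-\tilde x,\,x-\tilde x\rangle_n\le\tau\gamma+o(1).$$
Use $\langle a_i,\tilde x\rangle_n\to1$, $|\tilde x|\to\alpha$ and $\sigma\langle g,\tilde x\rangle_n\to\alpha^2$. Up to errors $O(\gamma)+o(1)$, we obtain
$$\sigma\big(\sqrt\delta|x|-\langle g,x\rangle_n\big)\ \ge\ \alpha|x|-\langle\tilde x,x\rangle_n\ =\ \frac{\alpha|x|}2\Big|\frac x{|x|}-\frac{\tilde x}\alpha\Big|^2\ \ge\ \frac{\alpha|x|}2\Big(\frac1{|x|}-\frac1\alpha\Big)^2 .$$
The last step takes the inner product with $a_i$. So $\mathcal W(T)\ge c\epsilon^2$ for small $\gamma$.

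By Lemma B.1, whp every $\gamma$-optimal vector satisfies $\big||x|-\alpha\big|<\epsilon$. These vectors form a convex set. The parallelogram identity bounds its squared diameter by $16\alpha\epsilon$, and $\epsilon$ was arbitrary. ∎

**Lemma B.3.** *Fix $i$ and omit it from $u_T^i$.*

*(a) The joint moments of the variables $u_T(j)$ converge to those of the $U_T$. At two different indices $j$, they converge to those of two independent copies. Consequently, for each finite sum, the empirical law of $(A_{ij},\sum c_Tu_T(j))_j$ converges in $W_2$, in probability, to the law of $(\xi,\sum c_TU_T)$.*

*(b) Up to a vector $e$ with $\mathbb E[|e|^2;\|H\|\le3]\to0$,*
$$H_{(i)}^\top H_{(i)}u_T=\sqrt\delta\,u_{T^+}+\delta u_T+1_{T=S^+}(u_T+\sqrt\delta\,u_S).$$
*That is, $H_{(i)}^\top H_{(i)}$ acts as $(\mathcal I+\sqrt\delta)(\mathcal I^*+\sqrt\delta)$.*

*Proof.* (a) Expand a product of tree polynomials with $2N$ edges in total. Its normalization is $(mn)^{-N/2}$. A labeling contributes only if every edge entry occurs at least twice. Its image then has at most $N$ edges, and hence at most $N$ non-root labels.

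Equality requires the image to be a forest with one component per root label and every edge covered exactly twice. Each tree is embedded injectively, so the branches at a root are matched in pairs, from different factors and with identical images. By orthonormality, the indices $k$ on matched non-root vertices must agree. Counting the isomorphisms between matched branches gives Wick's formula for the $U_T$.

The same count allows any bounded function of $A_{ij}$ at the root. So $A_{ij}$ and the variables $u_{S^+}(j)$ converge jointly in law to $\xi$ and the $Z_S$. By moment convergence, each $u_T(j)$ differs from the corresponding Wick polynomial by $o(1)$ in $L^2$. The two-index statement then gives convergence of the empirical laws and of their second moments.

(b) We use an orthogonality bound. Consider a sum, over injective labelings of $k$ free vertices, of a product of bounded centered functions of distinct entries. If every free vertex meets one of these entries, the sum has second moment $O(n^k)$. Indeed, two labelings are uncorrelated unless they use the same entries.

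In $(H_{(i)}u_T)(a)$, let $w_T(a)$ collect the terms in which $a$ is not a label of the tree. In the other terms, $a$ labels some row vertex.

- If that vertex is not adjacent to the root, the new edge creates a cycle. The orthogonality bound gives second moment $O(1/n)$.
- If it is adjacent to the root, write the doubled edge as $h_1^2=1+(h_1^2-1)$. The centered part again has second moment $O(1/n)$. So does the constant part, unless the root no longer meets any centered factor.

The exception occurs exactly when $T=S^+$, and then the free sum over the root gives $\delta^{-1/2}w_S(a)$. Thus, up to $o(1)$ in $L^2$,
$$H_{(i)}u_T=w_T+1_{T=S^+}\,\delta^{-1/2}w_S .$$

Similarly, in $(H_{(i)}^\top w_T)(j)$, the terms in which $j$ is a new label give $\sqrt\delta\,u_{T^+}(j)$. If $j$ labels the root of $T$, the constant part of the doubled edge gives $\delta u_T(j)$. All other terms have second moment $O(1/n)$. Combining the two identities proves (b). ∎

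**Lemma B.4.** *For irreducible odd trees $B$, the normalized trace of any word in the matrices $\mathbf U_B,\mathbf U_B^\top$ converges in probability to the same limit as for the independent Gaussian matrices $\sqrt{|\mathrm{Aut}\,B|/n}\,W_B$.*

*Proof.* Form a graph $\Gamma_B$ by adding to $B$ a row vertex $*$, joined to each column vertex with index $k\ge1$. Up to a bounded factor, $\mathbf U_B(j,i)$ is $n^{-(|\Gamma_B|-1)/2}$ times a sum over injective labelings with the root at $j$ and $*$ at $i$. Every edge carries a bounded centered function.

The graph $\Gamma_B$ stays connected when any one vertex is deleted. Indeed, every leaf of an odd tree is joined to $*$, and the root of an irreducible tree is joined to $*$ or has at least two branches.

Expand the expectation of a product of $r\in\{1,2\}$ normalized traces. Each factor gives a labeled copy $\Gamma_t$, which we call a *piece*, with an entry vertex and an exit vertex. The normalization is $n^{-r-N/2}$, where $N=\sum_t(|\Gamma_t|-1)$.

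Let $E_t$ be the set of labels of piece $t$ that start a trace or occur in an earlier piece. Define $L_t$ in the same way with later pieces. If there are $r'\le r$ distinct starting labels, the total number of labels is
$$r'+\sum_t(|\Gamma_t|-|E_t|)=r'+\sum_t(|\Gamma_t|-|L_t|).$$

In a contributing term every edge is repeated, so each edge of piece $t$ lies within $E_t$ or within $L_t$. The entry is in $E_t$ and the exit is in $L_t$. By connectivity, $|E_t|+|L_t|\ge|\Gamma_t|+1$. So there are at most $r+N/2$ labels. Equality requires $r'=r$ and $|E_t\cap L_t|=1$ for every $t$.

Consider the equality case. Deleting the common vertex of $E_t$ and $L_t$ does not disconnect the piece. So either $E_t$ is only the entry, and we call the piece *opening*, or $L_t$ is only the exit, and we call it *closing*. Every edge then occurs exactly twice, first in an opening piece and then in a closing piece.

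The opening pieces are attached one at a time at single vertices. They are therefore the blocks of the union graph, which has one component per trace. Reversing the order shows that the closing pieces are the same blocks.

Each trace is now a closed walk in the incidence tree of labels and blocks, passing through each block twice. The two passes must have opposite directions. Hence the factors in each trace form a noncrossing pairing, each pair consisting of some $\mathbf U_B$ and some $\mathbf U_{B'}^\top$.

Summing over the internal labels of a pair gives $(1+o(1))\,1_{B=B'}|\mathrm{Aut}\,B|/n$, by orthonormality. This is also the leading term for the Gaussian matrices. The case $r=2$ shows that the variance tends to zero. ∎

## Appendix C. Lemmata for Section 4

Let $k\in\{1,2\}$. Fix orthogonal matrices $O_r$, $r\le k$, and let $\omega_r=\omega(AO_r,b_r)$ with independent Gaussian $b_r$. Let $S_r$ be the support, and let $\Pi_r$ project onto $O_r\mathbb R^{S_r}$. Multiply the two vectors of $\omega_r$ by $O_r$, and use them as the $r$-th columns of $n\times k$ matrices $\mathbf x$ and $\mathbf v$.

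Densities below refer to counting measure on supports and signs, and Lebesgue measure on the remaining coordinates.

**Lemma C.1.** *On the set where $\mathbf v$ has rank $k$, the joint density of the $\omega_r$ is*
$$c_{k,m,n}\,\det(I+\mathbf x^\top\mathbf x)^{-\frac{m+k}2}\det\!\big(\mathbf v^\top(I+\mathbf x\mathbf x^\top)\mathbf v\big)^{-\frac{n-m+2k}2}\,\Lambda\prod_r\Delta_r, \tag{C.1}$$
*where*
$$\Delta_r=\det\begin{pmatrix}\mathbf v^\top\Pi_r\mathbf v&\mathbf v^\top\Pi_r\mathbf x\\-\mathbf x^\top\Pi_r\mathbf v&I+\mathbf x^\top(I-\Pi_r)\mathbf x\end{pmatrix}.$$
*For $k=1$, $\Lambda=1$. For $k=2$, we have $1\le\Lambda\le n^2$. If moreover $\bar c=\frac1m\operatorname{tr}\Pi_1\Pi_2$ is bounded away from 1, then $\Lambda=(1-\bar c)^{-2}+O(1/n)$.*

*Proof.* Fix the supports and the sign vectors $s_r$. Let $E_r$ consist of the columns of $O_r$ indexed by $S_r$.

The change of variables $b_r=Ax_r$ contributes $|\det AE_r|\,e^{-\|Ax_r\|^2/2}$. The exponential factors turn the row law of $A$ into $\mathcal N(0,\Omega)$, with $\Omega^{-1}=I+\mathbf x\mathbf x^\top$. They also contribute $\det(I+\mathbf x^\top\mathbf x)^{-m/2}$.

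The dual vectors solve $E_r^\top A^\top u_r=s_r$. The Kac–Rice formula [2, Chapter 6] for these linear equations contributes a second factor $|\det AE_r|$. It remains to compute
$$\int p_{A^\top\mathbf u}(\mathbf v)\ \mathbb E\Big[\prod_r\det(AE_r)^2\ \Big|\ A^\top\mathbf u=\mathbf v\Big]\,d\mathbf u .$$

Put $R=(\mathbf u^\top\mathbf u)^{1/2}$ and $M=\mathbf v^\top\Omega^{-1}\mathbf v$. The density in the integral is proportional to $\det\Omega^{-k/2}\det R^{-n}e^{-\operatorname{tr}(R^{-2}M)/2}$. Under the conditioning, $A$ is a left rotation of the matrix formed by stacking $R^{-1}\mathbf v^\top$ on $W\Omega^{1/2}$. Here $W$ is standard Gaussian with $d=m-k$ rows.

Let $F_r$ be an orthonormal basis of $\operatorname{range}(\Pi_r)\cap\mathbf v^\perp$, and let $F_r'$ be one of the range of $\Omega^{1/2}F_r$. Then
$$\det(AE_r)^2=\det R^{-2}\,\det(\mathbf v^\top\Pi_r\mathbf v)\,\det(F_r^\top\Omega F_r)\,\det(WF_r')^2 .$$
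By a Schur complement, the two middle factors multiply to $\Delta_r/\det(I+\mathbf x^\top\mathbf x)$. (If $\Pi_r\mathbf v$ has rank below $k$, both $\det(AE_r)$ and $\Delta_r$ vanish.)

The substitution $\mathbf u\mapsto\mathbf uM^{1/2}$ shows that the integral over $\mathbf u$ is a constant times $\det M^{-(n-m+2k)/2}$. This proves (C.1), with $\Lambda=(d!)^{-k}\,\mathbb E\prod_r\det(WF_r')^2$. For $k=1$, $\Lambda=1$.

For $k=2$, choose the bases $F_1',F_2'$ to be principal vectors, and let $c_1,\dots,c_d$ be the squared cosines of the principal angles. By Wick's formula, $\Lambda$ is affine in each $c_i$. Suppose $l$ of the $c_i$ equal 1 and the others vanish. Gram–Schmidt on the $l$ shared columns and the identity $\mathbb E(\chi_j^2)^2=j(j+2)$ then give
$$\Lambda=\frac{(d+1)(d+2)}{(d+1-l)(d+2-l)} .$$
In general, $\Lambda$ is the expectation of this expression when $l$ is a sum of independent Bernoulli$(c_i)$ variables.

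The projection onto the range of $F_r'$ differs from $\Pi_r$ by an operator of bounded rank, so $\mathbb El=m\bar c+O(1)$. Hoeffding's inequality and a second-order Taylor expansion give the stated estimate. ∎

**Lemma C.2.** *Outside a negligible event, $\omega$ is good. If $w$ is a unit vector that is independent of $b$ given $A$, then outside a negligible event*
$$|w^\top x|+|w^\top v|/\sqrt n\le Cn^{-1/16}.$$

*Proof.* All statements below hold outside negligible events. The singular values of $A$ are of order $\sqrt n$. Put $\epsilon=n^{-1/4}$ and $D(t)=\mathbb E(|G|-t)_+^2$.

*Primal bound.* Apply Gordon's inequality to the matrix $[A,b]$ on the unit sphere, using $g^\top z\le\tau\|z\|_1+\|(|g|-\tau)_+\|\,\|z\|$. After homogenizing, every $z$ with $Az=b$ satisfies
$$\tau\|z\|_1/\sqrt n\ge(\sqrt\delta-\epsilon)\sqrt{1+\|z\|^2}-\sqrt D\,\|z\| . \tag{C.2}$$
For $\epsilon=0$, the right side has a unique nondegenerate minimum $\sqrt\kappa$, at $\|z\|^2=D/\kappa$.

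*Dual bound.* Every $y$ with $\|A^\top y\|_\infty\le1$ has $\|y\|\le C$ and satisfies
$$(b^\top y)^2/n<\|y\|^2\big(\delta-D(1/\|y\|)\big)+\epsilon . \tag{C.3}$$
To see this, condition on $b$. Apply Gordon's inequality to $\max_{\|z\|\le1}\{z^\top A^\top y-\|z\|_1\}$, the distance from $A^\top y$ to the unit cube, over bounded $y$ that violate (C.3). Uniformly in such $y$,
$$\operatorname{dist}(\|y\|g,[-1,1]^n)^2=n\|y\|^2D(1/\|y\|)+O(n^{2/3}),\qquad (g'^\top y)^2\le m\|y\|^2-(b^\top y)^2+O(n^{2/3}).$$
The first quantity exceeds the second, so the auxiliary value is positive and no such $y$ is feasible.

The function $(\delta-D(t))/t^2$ has derivative $2(\mathbb P(|G|>t)-\delta)/t^3$. It therefore has a unique nondegenerate maximum $\kappa/\tau^2$, at $t=\tau$.

*Consequences.* By (C.2), (C.3) and duality, the optimal value is $\sqrt{n\kappa}/\tau+O(\epsilon\sqrt n)$. Feasible points within $C\epsilon\sqrt n$ of the optimal value satisfy
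$$\|z\|=\sqrt{D/\kappa}+O(\sqrt\epsilon),\qquad \|y\|=1/\tau+O(\sqrt\epsilon).$$
Both sets of near-optimizers are convex. By the parallelogram identity, their diameters are $O(n^{-1/16})$.

We now know $\|x\|$, $x^\top v=\|x\|_1$ and $\|u\|$. Given $b$, $S$ and $A_S$, the entries of $v$ off $S$ are iid $\mathcal N(0,\|u\|^2)$ variables conditioned on $(-1,1)$. Hoeffding's inequality gives $\|v\|^2/n=\mathbb E\zeta^2/\tau^2+o(1)$.

For $k=1$, the density (C.1) is proportional to
$$(1+\|x\|^2)^{-(m+1)/2}\cdot(m+\|x\|_1^2)\,(\|v\|^2+\|x\|_1^2)^{-(n-m+2)/2}.$$
For large $n$, the product of the last two factors decreases in each $|x_j|$. Given the other coordinates, $|x_j|$ is therefore stochastically dominated by a variable with density proportional to the first factor. On $\|x\|\le C$ this gives $\|x\|_\infty\le n^{-1/2}\log n$. So $\omega$ is good.

*Inner products.* Fix $A$ and $w$. The solution is odd in $b$, so the set of $b'$ with $w^\top x(b')\le0$ has Gaussian measure at least $\frac12$. By Gaussian isoperimetry, it contains a point with $\|b-b'\|\le\epsilon\sqrt n$.

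The optimal value is $C$-Lipschitz in $b$. So $x(b')+A^\dagger(b-b')$ is a near-optimizer for $b$, and $w^\top x(b)\le Cn^{-1/16}$. The same argument applies to $-w$. It also applies to $v$, because $u(b')$ is a dual near-optimizer for $b$. ∎

**Lemma C.3.** *Estimate (4.2) holds for good $\omega,\omega'$ and $\|Q\|_F\le n^{-1/20}$.*

*Proof.* The two determinants that define $K$ are even polynomials in $Q$, bounded away from zero near $Q=0$. This gives the expansion. By continuity, it suffices to show that $\|Q\|_F^2-\Phi(Q)$ is positive definite at the limiting Gram matrices.

Rescaling $v$ does not affect $K$. We may therefore identify $x$ with $\eta/\sqrt\kappa$ and $v$ with $\zeta$, and regard $Q$ as a bilinear form on $\operatorname{span}(\eta,\zeta)$. Then
$$1+\|x\|^2=\delta/\kappa,\qquad \|v\|^2+(x^\top v)^2=1-\delta .$$
The off-diagonal entry of $\mathbf v^\top(I+\mathbf x\mathbf x^\top)\mathbf v$ is $Q_{GG}-Q_{\eta\eta}$. Expanding the logarithms gives
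$$\Phi=\frac{Q_{\eta\eta}^2}\delta+\frac{(Q_{GG}-Q_{\eta\eta})^2}{1-\delta}-\frac{Q_{\zeta\eta}^2+Q_{\eta\zeta}^2}\kappa .$$

Write $\eta=\delta G+\lambda Z$, with $G,Z$ orthonormal. Then $\kappa+\lambda^2=\delta(1-\delta)$. Put $f=\delta Q_{GG}-Q_{\eta\eta}$, so that $Q_{\zeta\eta}=f+\lambda Q_{GZ}$ and $Q_{\eta\zeta}=f+\lambda Q_{ZG}$. We obtain
$$\|Q\|_F^2-\Phi=Q_{ZZ}^2-\frac{f^2}{\delta(1-\delta)}+\sum_{s\in\{Q_{GZ},\,Q_{ZG}\}}\Big[s^2+\frac{(f+\lambda s)^2}\kappa\Big].$$
By Cauchy–Schwarz, each bracket is at least $f^2/(\delta(1-\delta))$. The form is thus at least $Q_{ZZ}^2$ plus half the sum of the brackets. It can vanish only if $Q_{ZZ}=Q_{GZ}=Q_{ZG}=f=0$. In that case $f=\delta(1-\delta)Q_{GG}$, so $Q=0$. ∎

**Lemma C.4.** *Let $\phi$ be an even function from $S^{m-1}$ to positive semidefinite $n\times n$ matrices, with $\|\phi\|_F\le1$ and spherical mean $\bar\phi$. For the columns $\vartheta_i$ of a Haar orthogonal matrix,*
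$$\mathbb E\Big\|\sum_i\phi(\vartheta_i)\Big\|\le C\big(m\|\bar\phi\|+\log n\big).$$

*Proof.* By symmetry, it suffices to treat the first $\lceil m/2\rceil$ columns. The conditional mean $C_k$ of $\phi(\vartheta_k)$ is the average of $\phi$ over the unit sphere of a uniformly random subspace $\mathcal S$, of dimension $d\ge m/2$. By Appendix A(c), it suffices to prove
$$\mathbb E\|C_k\|\le C\big(\|\bar\phi\|+(\log n)/m\big).$$
This is clear for $d=m$, so let $d<m$. Expand $\phi=\bar\phi+\phi_2+\sum_{l\ge4}\phi_l$ in spherical harmonics.

*Degrees at least four.* Let $r$ be the inner product of two independent uniform unit vectors in $\mathcal S$. By the Funk–Hecke formula, this part of $C_k$ has mean squared Frobenius norm $\sum_{l\ge4}\mathbb E\|\phi_l\|_F^2\;\mathbb EL_l(r)$. Here $L_l$ is the normalized Gegenbauer polynomial,
$$L_l(r)=\mathbb E_s\big(r+\mathrm i\sqrt{1-r^2}\,s\big)^l,$$
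with $s$ a coordinate of a uniform point of $S^{m-2}$. For $l\ge4$, we have $|\mathbb EL_l(r)|\le\mathbb E(r^2+s^2)^2\le C/m^2$. So this part has expected norm at most $C/m$.

*Degree two.* Let $(B_\nu)$ be an orthonormal basis of the traceless symmetric $m\times m$ matrices. Write
$$\phi_2(\vartheta)=\sqrt{m(m+2)/2}\,\sum_\nu(\vartheta^\top B_\nu\vartheta)\,T_\nu .$$
Bessel's inequality gives $\sum T_\nu^2\preceq\mathbb E\phi^2\preceq\bar\phi$. The corresponding part of $C_k$ is a bounded multiple of $\sum_\nu\operatorname{tr}(B_\nu\Pi_{\mathcal S})T_\nu$.

Realize $\mathcal S$ as the span of the top $d$ eigenvectors of the Gaussian matrix $\mathbb G=\sum g_\nu B_\nu$. By invariance, $\mathbb E[\mathbb G\mid\mathcal S]=\lambda(\Pi_{\mathcal S}-\frac dmI)$. The number $\lambda$ is the expected difference between the average of the top $d$ eigenvalues and the average of the others. The semicircle law gives $\lambda\ge c\sqrt m$.

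Thus $\operatorname{tr}(B_\nu\Pi_{\mathcal S})=\mathbb E[g_\nu\mid\mathcal S]/\lambda$. By Jensen's inequality and Appendix A(c), the degree-two part has expected norm at most $C\sqrt{\|\bar\phi\|(\log n)/m}$. This proves the required bound. ∎

## References

[1] K. Ahn, D. Medarametla, and A. Potechin, *Graph matrices: norm bounds and applications*, arXiv:1604.03423.

[2] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields*, Wiley, 2009.

[3] Z. D. Bai and Y. Q. Yin, *Limit of the smallest eigenvalue of a large dimensional sample covariance matrix*, Ann. Probab., 21 (1993).

[4] D. Barzilai and O. Shamir, *Benign overfitting for general norms and distributions*, arXiv:2609.33675.

[5] M. Bayati, M. Lelarge, and A. Montanari, *Universality in polytope phase transitions and message passing algorithms*, Ann. Appl. Probab., 25 (2015).

[6] E. Bolthausen, *An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model*, Comm. Math. Phys., 325 (2014).

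[7] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[8] S. de la Cerda, A. Potechin, M. Tulsiani, and J. Xu, *Sharp phase transition for ellipsoid fitting*, arXiv:2608.12415.

[9] I. Dokmanić and R. Gribonval, *Concentration of the Frobenius norm of generalized matrix inverses*, arXiv:1810.07921.

[10] I. Dokmanić and R. Gribonval, *Beyond Moore–Penrose Part II: the sparse pseudoinverse*, arXiv:1706.08701.

[11] A. El Alaoui and J. Gaitonde, *Bounds on the covariance matrix of the Sherrington–Kirkpatrick model*, Electron. Commun. Probab., 29 (2024).

[12] R. Ghane, V. Malik, and B. Hassibi, *A convex Gaussian min–max theorem for matrix variables*, arXiv:2612.44434.

[13] Y. Gordon, *Some inequalities for Gaussian processes and applications*, Israel J. Math., 50 (1985).

[14] Q. Han and Y. Shen, *Universality of regularized regression estimators in high dimensions*, Ann. Statist., 51 (2023).

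[15] C. Jones and L. Pesenti, *Fourier analysis of iterative algorithms*, arXiv:2404.07881.

[16] F. Krahmer, G. Kutyniok, and J. Lemvig, *Sparsity and spectral properties of dual frames*, Linear Algebra Appl., 439 (2013).

[17] V. D. Milman and G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, Springer, 1986.

[18] S. Oymak and J. A. Tropp, *Universality laws for randomized dimension reduction, with applications*, Inf. Inference, 7 (2018).

[19] J. Pennington and P. Worah, *Nonlinear random matrix theory for deep learning*, in Proc. NeurIPS, 2017.

[20] C. Thrampoulidis, S. Oymak, and B. Hassibi, *Regularized linear regression: a precise analysis of the estimation error*, in Proc. COLT, 2015.

[21] J. A. Tropp, *Freedman's inequality for matrix martingales*, Electron. Commun. Probab., 16 (2011).

[22] J. A. Tropp, *An introduction to matrix concentration inequalities*, Found. Trends Mach. Learn., 8 (2015).
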